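\documentclass{article}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\title{Committee Selection in Interval Domains by One Minimum Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\calP}{{\cal P}}
\newcommand{\calO}{{\cal O}}
\newcommand{\vecw}{{\mathbf{w}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\maketitle

\begin{abstract}\noindent
Proportional Approval Voting (PAV) is hard to compute in general, but becomes
tractable when each voter approves an interval of candidates or each candidate
is approved by an interval of voters. Elkind and Lackner proved this under
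additional bounds on the ballots or the weights, using six dynamic programs.
Later work removed the bounds by means of linear programming and total
unimodularity. We give a short combinatorial proof that covers both domains and
all non-increasing weight vectors at once. One minimum cut determines the
positions at which seats are filled during a scan of the candidates, and a
greedy rule determines who fills them. No linear program or fractional
committee is involved.
\end{abstract}

\section{Introduction}
Choosing a committee from approval ballots is a basic task in computational
social choice. Two of the best-known rules for it, Proportional Approval Voting
(PAV) and Maximin Approval Voting (MAV), are NP-hard to evaluate
\citep{AGG15,SFL16,LMM07}, which motivates the study of profiles with
one-dimensional structure.

\citet{EL15} began this study with the {\em candidate interval} (CI) and
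{\em voter interval} (VI) domains. Their main algorithmic result is that on
both domains PAV and its weighted variants can be computed efficiently,
provided that ballots are short, or candidates have few supporters, or only a
few weights are non-zero (Theorems 13--16, 18 and 19 of the arXiv version).
Each of the six cases has its own dynamic program; see also \citet{LS26} for
more recent parameterized algorithms.

The provisos are now known to be unnecessary. For CI, \citet{Pet18} gave a
linear program whose matrix is totally unimodular. For VI that matrix need not
be totally unimodular, and the problem remained open until two independent
papers settled it. \citet{MS26} prove that the optimal score is concave in the
committee size, and combine this with a binary search over Lagrangian
relaxations. The proof of \citet{ALSV26} is the simplest one we know of, and it
covers both domains. They solve Peters' program, shift weight from dominated to
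dominating candidates, and show that the shifting stops after polynomially many
steps. By a lemma of \citet{DBW25}, the candidates that remain fractional form
a CI instance. They solve it by Peters' theorem, and check that the two parts
combine into an optimal committee.

In this paper we prove the unrestricted theorem directly
(Theorem~\ref{thm:main}). Instead of asking which candidates are elected, we
ask how many seats are filled in each prefix of the candidate list, and how
many of these seats are of no use to each voter. These numbers satisfy some
obvious inequalities, each involving the difference of two of them. The key
observation is that the obvious inequalities suffice: from any integer
solution, a greedy scan builds a committee that is at least as good for every
voter (Lemma~\ref{lem:plan}). The best integer solution is a minimum cut.

The whole proof consists of Lemmas~\ref{lem:order}, \ref{lem:plan}
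and~\ref{lem:cut} and a telescoping sum. It needs no linear programming, total
unimodularity, dominance argument or residual instance. The only outside
results it uses are the classic algorithms for finding a minimum cut and a CI
or VI order. For completeness, we also derive the results of \citet{EL15} on
MAV and on narrower domains, and recover their explicit running times for short
ballots. Thus every committee selection result of that paper is obtained at its
stated strength.

Several ingredients are borrowed. The ordering in Lemma~\ref{lem:order} is the
{\em linear consistency} condition of \citet{PS22}, which \citet{ALSV26} also
use. Turning interval sums into differences of prefix sums goes back at least
to \citet{VW62}. The greedy rule is the familiar one for covering points by
intervals. Lemma~\ref{lem:cut} is a special case of a standard construction
\citep{Ish03,AHO04}, and we include its proof. To our knowledge,
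Lemma~\ref{lem:plan} and the resulting reduction of PAV to a minimum cut are
new.

\section{Basic Definitions}
We write $[a:b]$ for the set of integers from $a$ to $b$, and $z^+$ for
$\max\{z,0\}$. A {\em dichotomous profile} over $C=\{c_1,\dots,c_m\}$ is a list
$\calP=(v_1,\dots,v_n)$ of subsets of $C$. Voter $i$ {\em approves}, or is a
{\em supporter} of, the candidates in $v_i$. A {\em committee} is a subset of
$C$ of a prescribed size $k\in[1:m]$. For $j\in[0:m]$ let
$C_j=\{c_1,\dots,c_j\}$. We record the last candidate of each voter and the
last supporter of each candidate:
\[
b_i=\max\{j: c_j\in v_i\},\qquad r_j=\max\{i: c_j\in v_i\},
\]
where $\max\emptyset=0$. We call $r_j$ the {\em reach} of $c_j$.

In a directed network with non-negative arc capacities, a {\em cut} is a set of
nodes that contains the source but not the sink. Its {\em capacity} is the
total capacity of the arcs leaving it. Once parallel arcs are merged, a minimum
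cut in a network with $N$ nodes can be found with $\calO(N^3)$ arithmetic
operations, and in polynomial time for rational capacities \citep{Kar74}. If
some cut has finite capacity, then infinite capacities may be replaced by any
number that exceeds the sum of the finite ones.

\section{Preference Restrictions}
The following domains are taken from \citet{EL15}; the main theorem involves
only the first two.
\begin{enumerate}
\item {\em Candidate Interval (CI)}: under some order of the candidates, every
vote is an interval.
\item {\em Voter Interval (VI)}: under some order of the voters, the supporters
of every candidate form an interval.
\item {\em Candidate and Voter Extremal Interval (CEI, VEI)}: as CI and VI,
respectively, with each interval being a prefix or a suffix.
\item {\em Partition (PART)}: the distinct votes partition $C$.
\item {\em Weakly single-crossing (WSC)}: under some order of the voters,
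$\mathbf 1[c\in v_i]-\mathbf 1[c'\in v_i]$ is monotone in $i$ for all
$c,c'\in C$.
\end{enumerate}
An order witnessing CI or VI is a permutation of the columns or rows of the
approval matrix that makes the ones consecutive. If one exists, it can be found
in linear time \citep{BL76}.

\subsection{Relations}
We will use CI and VI only through one property that they share.

\begin{lemma}\label{lem:order}
If $\calP$ satisfies CI or VI, then voters and candidates can be numbered so
that for all $i\in[1:n]$ and $j\in[1:m]$
\begin{equation}\label{eq:star}
c_j\in v_i\quad\Longleftrightarrow\quad j\le b_i\ \text{ and }\ i\le r_j.
\tag{$\star$}
\end{equation}
\end{lemma}
\begin{proof}
The forward implication holds for any numbering. For VI, number the voters
along the witnessing order and sort the candidates by their first supporter,
with unsupported candidates last. If $j\le b_i$, then the first supporter of
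$c_j$ comes no later than that of $c_{b_i}$, and hence no later than $i$. If
also $i\le r_j$, then $i$ lies between the first and the last supporter of
$c_j$, so $c_j\in v_i$. For CI, exchange the roles of voters and candidates,
that is, sort the voters by their first approved candidate.
\end{proof}

The next observation is needed only for Corollary~\ref{cor:mav}.

\begin{proposition}\label{prop:sub}
Each of CEI, VEI, PART and WSC implies CI or VI.
\end{proposition}
\begin{proof}
Only WSC is not immediate. List the candidates in four blocks:
$v_1\setminus v_n$, $v_1\cap v_n$, $v_n\setminus v_1$, and the rest. By
monotonicity, if the implication $c\in v_i\Rightarrow c'\in v_i$ holds for
$i=1$ and $i=n$, then it holds for all $i$. So a non-empty vote is a union of
blocks, contains the second block, and equals $C$ if it meets the fourth. Any
such set is an interval.
\end{proof}

\section{Algorithms for Committee Selection}
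We first recall the two rules.

\begin{definition}
Let $\vecw=(w_1,w_2,\dots)$ with $w_1\ge w_2\ge\dots\ge0$, and let
$u(z)=w_1+\dots+w_z$. A committee $W$ wins under {\em $\vecw$-PAV} if it
maximizes $\sum_i u(|W\cap v_i|)$; PAV is the case $w_h=1/h$. A committee $W$
wins under {\em MAV} if it minimizes
$\max_i(|W\setminus v_i|+|v_i\setminus W|)$.
\end{definition}

We assume that $w_1,\dots,w_k$ are rationals given with the input. The
following notion will stand in for committees. One should think of $x_j$ as the
number of seats filled in $C_j$, and of $y_i$ as the number of seats in
$C_{b_i}$ that go to candidates whom voter $i$ does not approve.

\begin{definition}
A {\em plan} consists of integers $x_0,\dots,x_m,y_1,\dots,y_n\in[0:k]$ such
that
\begin{align}
x_m-x_0\ge k,\qquad 0\le x_j-x_{j-1}&\le 1
   &&\text{for } j\in[1:m],\label{eq:seats}\\
x_j-y_i&\le |v_i\cap C_j|
   &&\text{for } i\in[1:n],\ j\in[0:b_i].\label{eq:waste}
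\end{align}
In particular, $x_0=0$ and $x_m=k$. The plan's {\em promise} to voter $i$ is
$x_{b_i}-y_i$.
\end{definition}

\begin{lemma}\label{lem:plan}
Suppose that \eqref{eq:star} holds.
\begin{itemize}
\item[(a)] For every committee $W$ there is a plan that promises each voter $i$
exactly $|W\cap v_i|$.
\item[(b)] Given a plan, we can find in time $\calO(km)$ a committee $W$ such
that $|W\cap v_i|\ge x_{b_i}-y_i$ for every voter $i$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Take $x_j=|W\cap C_j|$ and $y_i=|(W\cap C_{b_i})\setminus v_i|$. Then
\eqref{eq:seats} is clear, and $x_{b_i}-y_i=|W\cap v_i|$. For $j\le b_i$, each
member of $W\cap C_j$ either lies in $v_i\cap C_j$ or is counted by $y_i$,
which gives \eqref{eq:waste}.

(b) Start with $W=\emptyset$. At step $j=1,\dots,m$, if $x_j>x_{j-1}$, add to
$W$ a candidate of largest reach in $C_j\setminus W$. This set is non-empty, as
it contains $c_j$. After step $j$ we have $|W|=x_j$, so the result is a
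committee.

Fix a voter $i$. Let $j$ be the last step in $[1:b_i]$ that adds a candidate
outside $v_i$, and let $j=0$ if there is no such step. By \eqref{eq:star},
within $C_j$ voter $i$ approves exactly the candidates of reach at least $i$.
The greedy rule prefers these to all others, so all of $v_i\cap C_j$ was chosen
before step $j$ (vacuously so if $j=0$). Steps $j+1,\dots,b_i$ add
$x_{b_i}-x_j$ further candidates, all in $v_i$. Hence, by \eqref{eq:waste},
\[
|W\cap v_i|\ \ge\ |v_i\cap C_j|+x_{b_i}-x_j\ \ge\ x_{b_i}-y_i.\qedhere
\]
\end{proof}

\begin{example}
The profile $(\{c_1,c_2\},\{c_2,c_3\},\{c_2,c_4\})$ satisfies VI but not CI,
and the reaches are $1,3,2,3$. For $k=2$, the plan $x=(0,0,0,1,2)$, $y=(0,0,0)$
makes the promises $0,1,2$. The committee $\{c_3,c_4\}$ has these prefix
counts, but it breaks the promise to voter~3. The greedy rule takes $c_2$ at
step~3 and $c_4$ at step~4, so the voters get $1,1,2$ approved members.
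\end{example}

It remains to optimize over plans. We use the convention $\infty\cdot0=0$.

\begin{lemma}\label{lem:cut}
Let $\Phi$ be a function of $N$ variables ranging over $[0:k]$ that is a sum of
$M$ terms $\gamma\cdot(p-q+h)^+$. Here $p$ and $q$ are variables, $h\le k$ is an
integer, and $\gamma$ is a non-negative rational or $\infty$. If $\Phi$ takes
a finite value, then a minimizer can be read off a minimum cut in a network
with $kN+2$ nodes and $\calO(k(N+M))$ arcs.
\end{lemma}
\begin{proof}
Create a node $\langle p\ge t\rangle$ for each variable $p$ and each
$t\in[1:k]$. Let $\langle p\ge t\rangle$ denote the source if $t\le0$ and the
sink if $t>k$. Add arcs $\langle p\ge t+1\rangle\to\langle p\ge t\rangle$ of
infinite capacity for $t\in[1:k-1]$. The cuts that none of these arcs leaves
correspond exactly to the assignments of values to the variables: the cut of an
assignment consists of the statements that it makes true.

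For each term $\gamma\cdot(p-q+h)^+$ and each $t\in[1-h:k]$, add an arc
$\langle p\ge t\rangle\to\langle q\ge t+h\rangle$ of capacity $\gamma$. This
arc leaves the cut of an assignment if and only if $q-h<t\le p$, which holds
for exactly $(p-q+h)^+$ values of $t$. So the capacity of that cut is the value
of $\Phi$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
If $\calP$ satisfies CI or VI, then for every $\vecw$ and $k$ a winning
committee under $\vecw$-PAV can be found in polynomial time, using
$\calO(k^3(n+m)^3)$ arithmetic operations. This remains true if each voter $i$
has her own weights $w_{i,1}\ge\dots\ge w_{i,k}\ge0$.
\end{theorem}
\begin{proof}
Number the voters and candidates as in Lemma~\ref{lem:order}. Put
$w_{i,k+1}=0$, and for each integer $z$ define the {\em loss}
\[
\lambda_i(z)=\sum_{h=1}^k (w_{i,h}-w_{i,h+1})\,(h-z)^+.
\]
The coefficients are non-negative, so $\lambda_i$ is non-increasing. For
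$z\in[0:k]$ the sum telescopes to $w_{i,z+1}+\dots+w_{i,k}$. Thus the winning
committees are those that minimize $\sum_i\lambda_i(|W\cap v_i|)$.

We find a plan that minimizes $\sum_i\lambda_i(x_{b_i}-y_i)$. This objective is
a non-negative combination of the terms $(y_i-x_{b_i}+h)^+$. Each inequality in
\eqref{eq:seats} and \eqref{eq:waste} has the form $p-q+h\le0$ with $h\le k$,
and we enforce it by adding the term $\infty\cdot(p-q+h)^+$. Plans exist by
Lemma~\ref{lem:plan}(a), so Lemma~\ref{lem:cut} applies with $N=n+m+1$ and
$M=\calO(nm)$. This gives the stated running time.

Let $W$ be the committee that Lemma~\ref{lem:plan}(b) builds from the optimal
plan. For every committee $W'$ we have
\[
\sum_i\lambda_i(|W\cap v_i|)\ \le\ \sum_i\lambda_i(x_{b_i}-y_i)\ \le\
\sum_i\lambda_i(|W'\cap v_i|),
\]
first because $W$ keeps all promises, and then by Lemma~\ref{lem:plan}(a) and
the optimality of the plan. Hence $W$ is winning.
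\end{proof}

The proof works for any profile that comes with a numbering satisfying
\eqref{eq:star}. Such numberings are exactly those that witness linear
consistency: if $i<i'$, $j<j'$, $c_{j'}\in v_i$ and $c_j\in v_{i'}$, then
$c_j\in v_i$.

Theorem~\ref{thm:main} shows that the bounds on ballots, supporters and weights
in \citep{EL15} can all be dropped. It also yields Theorems 20 and 21 and
Proposition~22 of that paper, as well as the result of \citet{LG16} that MAV is
tractable under CI and VI.

\begin{corollary}\label{cor:mav}
If $\calP$ satisfies CI, VI, CEI, VEI, PART or WSC, then winning committees
under $\vecw$-PAV and MAV can be found in polynomial time.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:sub} and Theorem~\ref{thm:main}, only MAV needs an
argument. Since $|W\setminus v_i|+|v_i\setminus W|=k+|v_i|-2|W\cap v_i|$, the
MAV score of $W$ is at most $t$ if and only if
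$|W\cap v_i|\ge d_i:=\lceil(k+|v_i|-t)/2\rceil^+$ for all $i$. Give voter $i$
the weights $w_{i,h}=1$ for $h\le d_i$ and $w_{i,h}=0$ otherwise. Such a
committee exists if and only if the optimal total utility is $\sum_i d_i$, and
in that case Theorem~\ref{thm:main} finds one. It suffices to try
$t=0,\dots,m$ in turn.
\end{proof}

Finally, for ballots of size at most $s\le m$, \citet{EL15} state the explicit
bounds $\calO(2^{2s}kn)$ for VI and $\calO(2^snm)$ for CI, counting arithmetic
operations and starting from a witnessing order. For small $s$ these are better
than the general bound above. The next proposition, which plays no part in
Theorem~\ref{thm:main}, implies both. It is their dynamic program for VI,
arranged so that it handles CI too.

\begin{proposition}\label{prop:short}
Suppose that $\calP$ satisfies CI or VI, that the voters are numbered as in the
proof of Lemma~\ref{lem:order}, and that $|v_i|\le s$ for all $i$. Then a
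winning committee under $\vecw$-PAV can be found with $\calO(2^s(k+s)n)$
operations.
\end{proposition}
\begin{proof}
Discard empty votes. Let $U_i=v_1\cup\dots\cup v_i$ and
$B_i=U_i\cap(v_i\cup\dots\cup v_n)$, with $U_0=B_0=\emptyset$. Under VI we have
$B_i=v_i$. Under CI, the set $B_i$ lies among the $s$ consecutive candidates
starting at the first one in $v_i$. Either way, $|B_i|\le s$.

For $A\subseteq B_i$ and $\ell\le k$, let $T_i(A,\ell)$ be the largest total
utility of voters $1,\dots,i$ from a set $W\subseteq U_i$ with $|W|=\ell$ and
$W\cap B_i=A$, or $-\infty$ if there is no such set. We have
$T_0(\emptyset,0)=0$. The candidates in
$U_i\setminus U_{i-1}=B_i\setminus B_{i-1}$ have no supporter before $i$, and
$v_i\subseteq B_i$, so
\[
T_i(A,\ell)=u(|A\cap v_i|)+
\max_{\substack{A'\subseteq B_{i-1}\\ A'\cap B_i=A\cap B_{i-1}}}
T_{i-1}\bigl(A',\,\ell-|A\setminus B_{i-1}|\bigr).
\]
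Grouping the sets $A'$ by $A'\cap B_i$, we obtain all these maxima in one pass
over $T_{i-1}$, at a cost of $\calO(2^s(k+s))$ per voter. Trace back a set that
attains the largest entry of $T_n$, and extend it arbitrarily to size $k$.
\end{proof}

\section{Conclusions and Open Problems}
We have shown that one argument accounts for the tractability of
$\vecw$-PAV and MAV under both CI and VI. The attainable utilities are
described by difference constraints, and a greedy scan turns any solution of
these constraints into a committee.

We have not tried to optimize the running time. It would be interesting to know
whether the regular shape of the network allows a much faster cut algorithm.
Our argument also relies on \eqref{eq:star}, so it does not address the
possibly single-crossing domain of \citet{EL15}, which contains both CI and VI.

\begin{thebibliography}{16}

\bibitem[Ahuja et~al.(2004)]{AHO04}
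R.~K. Ahuja, D.~S. Hochbaum, and J.~B. Orlin.
A cut-based algorithm for the nonlinear dual of the minimum cost network flow
problem. \emph{Algorithmica}, 39:189--208, 2004.

\bibitem[Avramidis et~al.(2026)]{ALSV26}
D.~Avramidis, A.~Lassota, U.~Schmidt-Kraepelin, and A.~Vetta.
Computing Thiele rules on interval elections and their generalizations.
arXiv:2605.03067, 2026.

\bibitem[Aziz et~al.(2015)]{AGG15}
H.~Aziz, S.~Gaspers, J.~Gudmundsson, S.~Mackenzie, N.~Mattei, and T.~Walsh.
Computational aspects of multi-winner approval voting.
In \emph{AAMAS'15}, pages 107--115, 2015.

\bibitem[Booth and Lueker(1976)]{BL76}
K.~Booth and G.~Lueker.
Testing for the consecutive ones property, interval graphs, and graph planarity
using PQ-tree algorithms.
\emph{Journal of Computer and System Sciences}, 13(3):335--379, 1976.

\bibitem[Dong et~al.(2025)]{DBW25}
C.~Dong, M.~Bullinger, T.~W\k{a}s, L.~Birnbaum, and E.~Elkind.
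Selecting interlacing committees. In \emph{AAMAS'25}, 2025. arXiv:2509.02519.

\bibitem[Elkind and Lackner(2015)]{EL15}
E.~Elkind and M.~Lackner.
Structure in dichotomous preferences.
In \emph{IJCAI'15}, pages 2019--2025, 2015. Extended version: arXiv:1505.00341.

\bibitem[Ishikawa(2003)]{Ish03}
H.~Ishikawa.
Exact optimization for Markov random fields with convex priors.
\emph{IEEE Transactions on Pattern Analysis and Machine Intelligence},
25(10):1333--1336, 2003.

\bibitem[Karzanov(1974)]{Kar74}
A.~V. Karzanov.
Determining the maximal flow in a network by the method of preflows.
\emph{Soviet Mathematics Doklady}, 15:434--437, 1974.

\bibitem[Lassota and Sornat(2026)]{LS26}
A.~Lassota and K.~Sornat.
Algorithms for structured elections under Thiele voting rules.
In \emph{AAAI'26}, 2026. arXiv:2607.28575.

\bibitem[LeGrand et~al.(2007)]{LMM07}
R.~LeGrand, E.~Markakis, and A.~Mehta.
Some results on approximating the minimax solution in approval voting.
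In \emph{AAMAS'07}, pages 1185--1187, 2007.

\bibitem[Liu and Guo(2016)]{LG16}
H.~Liu and J.~Guo.
Parameterized complexity of winner determination in minimax committee
elections. In \emph{AAMAS'16}, 2016.

\bibitem[Manurangsi and Sornat(2026)]{MS26}
P.~Manurangsi and K.~Sornat.
Polynomial-time algorithm for Thiele voting rules with voter interval
preferences. arXiv:2604.05953, 2026.

\bibitem[Peters(2018)]{Pet18}
D.~Peters.
Single-peakedness and total unimodularity: New polynomial-time algorithms for
multi-winner elections. In \emph{AAAI'18}, 2018. arXiv:1609.03537.

\bibitem[Pierczy\'nski and Skowron(2022)]{PS22}
G.~Pierczy\'nski and P.~Skowron.
Core-stable committees under restricted domains. In \emph{WINE'22}, 2022.

\bibitem[Skowron et~al.(2016)]{SFL16}
P.~Skowron, P.~Faliszewski, and J.~Lang.
Finding a collective set of items: From proportional multirepresentation to
group recommendation. \emph{Artificial Intelligence}, 241:191--216, 2016.

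\bibitem[Veinott and Wagner(1962)]{VW62}
A.~F. Veinott and H.~M. Wagner.
Optimal capacity scheduling---I.
\emph{Operations Research}, 10(4):518--532, 1962.

\end{thebibliography}

\end{document}
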